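\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal Poincar\'e and Plancherel-Polya inequalities on graphs]{Optimal Poincar\'e and Plancherel-Polya inequalities on weighted combinatorial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"uhr and Pesenson proved Poincar\'e and Plancherel-Polya inequalities on a weighted graph, with constants built from the degrees between consecutive sets of a vertex partition. We determine the best constants in their Poincar\'e inequalities for every $1\le p<\infty$ and all degree data. The gain can be arbitrarily large.

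We then determine the best frame bounds for Paley-Wiener spaces. For the partition by distance from the sampling set, they are given by a three-term recurrence and are attained by eigenfunctions. The lower bound is strictly better than any bound that follows from Bernstein's inequality. The proof is a maximum principle for the norms of compressed projections. For arbitrary partitions of length at least three, in contrast, Bernstein's inequality loses nothing.

On the integers the estimates reach the Nyquist rate. On the real line they improve the known lower sampling bounds under a maximal gap condition.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a graph $G$ with countable vertex set $V(G)$, a vertex weight $\nu>0$, and a symmetric edge weight $w\ge0$ that vanishes on the diagonal. For $A\subset V(G)$ put $w_A(v)=\sum_{u\in A}w(u,v)$. These sums are assumed finite, but not bounded. For $1\le p<\infty$ and $f:V(G)\to\mathbb{C}$ let
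\[
\|f\|_{p,\nu}^p=\sum_{v}|f(v)|^p\nu(v),\qquad
\|\nabla_wf\|_p^p=\sum_{u,v}|f(u)-f(v)|^pw(u,v),
\]
so that each edge is counted twice. The first norm defines the space $\ell^p_\nu(G)$. The exponent conjugate to $p$ is denoted by $q$.

Our subject is the comparison of the norm of $f$ with the norm of its restriction to a set $S_0$. Such comparisons underlie sampling theory on graphs \cite{Pe}. F\"uhr and Pesenson \cite{FP} derived them from the degrees between consecutive sets of a partition, and we ask for the best constants that these data allow.

The paper is arranged as follows. The main results, Theorems \ref{thm:P}, \ref{thm:R}, \ref{thm:PW} and \ref{thm:general}, are stated in this section and proved in Section 2. Section 3 estimates the constants and compares them with those of \cite{FP}. Section 4 treats reconstruction, and Section 5 irregular sampling on the integers and on the line.

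Fix $n\ge1$ and positive numbers $D_m,K_m,\widehat D_m,\widehat K_m$ for $0\le m<n$. A partition $\cS=(S_0,\dots,S_n)$ of $V(G)$ has \emph{type} $(D,K)$ if, for $0\le m<n$,
\begin{equation}\label{eq:type}
w_{S_{m+1}}(v)\le D_m\nu(v)\quad(v\in S_m),\qquad
w_{S_m}(u)\ge K_m\nu(u)\quad(u\in S_{m+1}).
\end{equation}
A sequence $\widehat\cS=(S_0,\dots,S_n)$ of disjoint sets, which need not cover $V(G)$, has \emph{reverse type} $(\widehat D,\widehat K)$ if
\begin{equation}\label{eq:rtype}
w_{S_{m+1}}(v)\ge \widehat K_m\nu(v)\quad(v\in S_m),\qquad
w_{S_m}(u)\le \widehat D_m\nu(u)\quad(u\in S_{m+1}).
\end{equation}
Empty sets are allowed, and $f_m$ stands for $f|_{S_m}$. Lower bounds for $\|f_0\|_{p,\nu}$ will use only $\cS$, and upper bounds only $\widehat\cS$. When the two are combined, they need to share $S_0$ and nothing else, not even their length.

Put
\begin{align*}
\mu_m&=\prod_{j<m}\frac{D_j}{K_j},& c_m&=\mu_mD_m=\mu_{m+1}K_m,& a_p&=\Big(\sum_{m=0}^n\mu_m\Big)^{1/p},\\
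\hat\mu_m&=\prod_{j<m}\frac{\widehat K_j}{\widehat D_j},& \hat c_m&=\hat\mu_m\widehat K_m=\hat\mu_{m+1}\widehat D_m,& \hat a_p&=\Big(\sum_{m=0}^n\hat\mu_m\Big)^{1/p},
\end{align*}
where $\mu_0=\hat\mu_0=1$. The \emph{model} $M$ is the path $0,1,\dots,n$ with vertex weights $\mu_m$ and weight $c_m$ on the edge $\{m,m+1\}$. The model $\widehat M$ is formed in the same way from $\hat\mu$ and $\hat c$. Their partitions into single vertices satisfy (\ref{eq:type}) and (\ref{eq:rtype}), respectively, with equality.

In this notation \cite[Theorem 1.1]{FP} reads $\|f\|_{p,\nu}\le a_p\|f_0\|_{p,\nu}+\delta_p\|\nabla_wf\|_p$, where
\begin{equation}\label{eq:delta}
\delta_p^p=\sum_{m=1}^n\mu_m\Big(\sum_{j<m}c_j^{-q/p}\Big)^{p/q}\quad(p>1),\qquad
\delta_1=\max_{j<n}\frac1{c_j}\sum_{m>j}\mu_m .
\end{equation}
We replace $\delta_p$ by the Hardy constant of the model,
\[
H_p=\max\big\{\|x\|_{p,\mu}\ :\ x\in\mathbb{R}^{n+1},\ x_0=0,\ \|\nabla_cx\|_p=1\big\}.
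\]

\begin{theorem}\label{thm:P}
Let $\cS$ have type $(D,K)$, and let $1\le p<\infty$. Every $f\in\ell^p_\nu(G)$ satisfies
\[
\|f\|_{p,\nu}\le a_p\|f_0\|_{p,\nu}+H_p\|\nabla_wf\|_p .
\]
A pair $(a,\delta)$ can replace $(a_p,H_p)$ for all graphs with a partition of this type if and only if $a\ge a_p$ and $\delta\ge H_p$.
\end{theorem}

We will see that $H_p\le2^{-1/p}\delta_p$, and that for $p>1$ the quotient $\delta_p/H_p$ can grow like $n^{1/p}$. The best constant in the reverse inequality \cite[Theorem 1.3]{FP} has a closed form. Let
\[
W_j=\sum_{m>j}\hat\mu_m,\qquad
\widehat H_p=2^{-1/p}\,\hat a_p^{\,1-p}\,\big\|(W_j\hat c_j^{-1/p})_{0\le j<n}\big\|_{\ell^q}.
\]

\begin{theorem}\label{thm:R}
Let $\widehat\cS$ have reverse type $(\widehat D,\widehat K)$, and let $1\le p<\infty$. Every $f\in\ell^p_\nu(G)$ satisfies
\[
\hat a_p\|f_0\|_{p,\nu}\le\|f\|_{p,\nu}+\widehat H_p\|\nabla_wf\|_p .
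\]
This fails on $\widehat M$ if $\hat a_p$ is increased or $\widehat H_p$ is decreased.
\end{theorem}

The models also give the best Plancherel-Polya inequalities for functions that satisfy a Bernstein inequality. For $\epsilon\ge0$ let
\begin{align*}
A_p(\epsilon)&=\min\{|x_0|^p:\ \|x\|_{p,\mu}=1,\ \|\nabla_cx\|_p\le\epsilon\},\\
B_p(\epsilon)&=\max\{|z_0|^p:\ \|z\|_{p,\hat\mu}=1,\ \|\nabla_{\hat c}z\|_p\le\epsilon\}.
\end{align*}

\begin{corollary}\label{cor:Bern}
Let $\cS$ and $\widehat\cS$ be as above. If $f\in\ell^p_\nu(G)$ and $\|\nabla_wf\|_p\le\epsilon\|f\|_{p,\nu}$, then
\[
A_p(\epsilon)\|f\|_{p,\nu}^p\le\|f_0\|_{p,\nu}^p\le B_p(\epsilon)\|f\|_{p,\nu}^p .
\]
The constants are attained on $M$ and $\widehat M$, respectively, and $A_p(\epsilon)>0$ if and only if $\epsilon H_p<1$.
\end{corollary}

These three statements come from a lossless use of the one-step estimate in \cite[Section 2]{FP}. They do not yet give what sampling theory needs most, the best frame bounds for Paley-Wiener spaces. A Paley-Wiener function satisfies much more than a single Bernstein inequality.

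The Laplacian
\[
(L_wf)(v)=\frac1{\nu(v)}\sum_u(f(v)-f(u))w(u,v)
\]
is understood as the self-adjoint operator in $\ell^2_\nu(G)$ associated with the form
\[
\E(f,g)=\frac12\sum_{u,v}(f(u)-f(v))\overline{(g(u)-g(v))}\,w(u,v).
\]
The form domain may be either the space of all $f\in\ell^2_\nu(G)$ with $\E(f,f)<\infty$, or the closure of the finitely supported functions in that space. The two agree if $w_{V(G)}/\nu$ is bounded. Norms without a subscript are weighted $\ell^2$-norms.

\begin{defi}
For $\omega\ge0$, the space $PW_\omega(L_w)$ is the range of ${\bf 1}_{[0,\omega]}(L_w)$. A sequence $(S_0,\dots,S_n)$ is \emph{layered} if, for $0\le m<n$, all neighbors of $S_m$ lie in $S_{m-1}\cup S_m\cup S_{m+1}$, where $S_{-1}=\emptyset$.
\end{defi}

Corollary \ref{cor:Bern} applies to $PW_\omega(L_w)$ with $p=2$ and $\epsilon=\sqrt{2\omega}$. A partition of type $(D,K)$ is layered exactly when $S_m$ is the set of vertices at combinatorial distance $m$ from $S_0$. This is the partition that \cite{FP} obtains by repeated closures. Edges inside the sets $S_m$ are not restricted.

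Let $\Lambda=(2H_2^2)^{-1}$. This is the lowest eigenvalue of the Laplacian $L_c$ of $M$ with a Dirichlet condition at $0$. Define $\phi=\phi^\omega$ and $\psi$ recursively by
\begin{align}
\phi_n&=1,& c_{m-1}(\phi_m-\phi_{m-1})&=\omega\sum_{k\ge m}\mu_k\phi_k&&(1\le m\le n),\label{eq:phi}\\
\psi_0&=1,& \hat c_m(\psi_m-\psi_{m+1})&=\omega\sum_{k\le m}\hat\mu_k\psi_k&&(0\le m<n).\label{eq:psi}
\end{align}
Equivalently, $L_c\phi=\omega\phi$ away from the vertex $0$, and $L_{\hat c}\psi=\omega\psi$ away from the vertex $n$. Let $N\le n$ be the largest index with $\psi_0,\dots,\psi_N>0$, and set
\[
A^*(\omega)=\frac{\phi_0^2}{\sum_{k=0}^n\mu_k\phi_k^2},\qquad
B^*(\omega)=\frac1{\sum_{k=0}^N\hat\mu_k\psi_k^2}.
\]
The following theorem is our principal result.

\begin{theorem}\label{thm:PW}
{\rm(a)} Let $\cS$ be layered of type $(D,K)$, and let $0\le\omega<\Lambda$. For all $f\in PW_\omega(L_w)$ and $1\le m\le n$,
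\begin{equation}\label{eq:tail}
\sum_{k\ge m}\|f_k\|^2\le\frac{\sum_{k\ge m}\mu_k\phi_k^2}{\sum_{k\ge0}\mu_k\phi_k^2}\,\|f\|^2 .
\end{equation}
In particular $\|f_0\|^2\ge A^*(\omega)\|f\|^2$. Moreover, $A^*(\omega)>0$.

{\rm(b)} Let $\widehat\cS$ be layered of reverse type $(\widehat D,\widehat K)$, and let $\omega\ge0$. Then $\|f_0\|^2\le B^*(\omega)\|f\|^2$ for all $f\in PW_\omega(L_w)$.

{\rm(c)} For all data and all $\omega$ in the stated ranges, each of {\rm(a)} and {\rm(b)} holds with equality for an eigenfunction on some finite graph. For $\omega\ge\Lambda$ there is a finite graph with a layered partition of type $(D,K)$ and a nonzero $f\in PW_\omega(L_w)$ with $f_0=0$.
\end{theorem}

For a quick comparison, \cite[Corollary 1.2]{FP} gives the lower frame bound $a_2^{-2}(1-\sqrt{2\omega}\,\delta_2)^2$ when $2\omega\delta_2^2<1$. A crude consequence of (a) is the bound $a_2^{-2}(1-\omega\delta_2^2)^2$ when $\omega\delta_2^2<1$. We also show in Section 3 that $A^*(\omega)>A_2(\sqrt{2\omega})$ for $0<\omega<\Lambda$, so (a) cannot be deduced from Bernstein's inequality alone.

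It is natural to ask whether the layering hypothesis can be removed. It cannot, and we can identify the best constants without it.

\begin{theorem}\label{thm:general}
Let $\omega>0$, and consider the quotients $\|f_0\|^2/\|f\|^2$ for nonzero $f\in PW_\omega(L_w)$.

{\rm(a)} If $n\ge3$, their infimum over all graphs with a partition of type $(D,K)$ is $A_2(\sqrt{2\omega})$.

{\rm(b)} If $n\ge1$, their supremum over all graphs with a sequence of reverse type $(\widehat D,\widehat K)$ is $B_2(\sqrt{2\omega})$.

Both statements remain true if only finite graphs are admitted.
\end{theorem}

Every partition with $n=1$ is layered. Thus the only frame bound that we leave undetermined is the lower one for $n=2$ when edges between $S_0$ and $S_2$ are allowed. For $\omega<\Lambda$ it lies between $A_2(\sqrt{2\omega})$ and $A^*(\omega)$. Optimality always refers to the class of all graphs with the given data, and we do not address the choice of a partition in an individual graph. All our extremal examples satisfy (\ref{eq:type}) or (\ref{eq:rtype}) with equality. They are therefore also extremal if the data are defined as suprema and infima, as in \cite{FP}.

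Some comments on related work are in order. Comparison with a symmetric or one-dimensional model is an established way to bound eigenvalues of graphs \cite{KLW,BHJ}. The case $p=2$, $f_0=0$ of Theorem \ref{thm:P} belongs to this circle of ideas, and for $n=1$ the threshold $\Lambda=K_0$ is recorded in \cite[Corollary 6.1]{Pe2}. Lower frame bounds are also studied as uncertainty principles at low energy \cite{BLS,LSS,LS}. There the hypotheses involve other quantities, such as covering radii, volumes or local Poincar\'e constants, and band limitation enters through the Bernstein inequality. For $n=1$, Theorem \ref{thm:PW}(a) says that $\|f_1\|\le\sqrt{D_0K_0}\,(K_0-\omega)^{-1}\|f_0\|$. This has the form of the Davis-Kahan $\tan\theta$ theorem \cite{DK}, from which we borrow the idea of testing with an extremal singular vector. The new step is to do this at every cut, each time with a different vector, and to link the resulting inequalities by a maximum principle.

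\section{Proofs of the main results}

Given $f$ and $p$, we write
\[
E_m=\sum_{v\in S_m}\sum_{u\in S_{m+1}}|f(u)-f(v)|^pw(u,v),
\]
so that $2\sum_mE_m\le\|\nabla_wf\|_p^p$. We may assume throughout that $\|\nabla_wf\|_p<\infty$.

\subsection{Proof of Theorems \ref{thm:P} and \ref{thm:R} and of Corollary \ref{cor:Bern}}

\begin{lemma}\label{lem:comp}
Let $f\in\ell^p_\nu(G)$. Under {\rm(\ref{eq:type})} there is a function $x\ge0$ on $M$ with
\[
x_0=\|f_0\|_{p,\nu},\qquad\|x\|_{p,\mu}\ge\|f\|_{p,\nu},\qquad\|\nabla_cx\|_p\le\|\nabla_wf\|_p .
\]
Under {\rm(\ref{eq:rtype})} there is a function $z\ge0$ on $\widehat M$ with
\[
z_0=\|f_0\|_{p,\nu},\qquad\|z\|_{p,\hat\mu}\le\|f\|_{p,\nu},\qquad\|\nabla_{\hat c}z\|_p\le\|\nabla_wf\|_p .
\]
\end{lemma}

\begin{proof}
Minkowski's inequality on $S_m\times S_{m+1}$ with weight $w$, together with (\ref{eq:type}), gives the one-step estimate of \cite{FP}:
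\[
K_m^{1/p}\|f_{m+1}\|_{p,\nu}\le\Big(\sum_{v\in S_m}\sum_{u\in S_{m+1}}|f(u)|^pw(u,v)\Big)^{1/p}\le D_m^{1/p}\|f_m\|_{p,\nu}+E_m^{1/p}.
\]
Divide by $c_m^{1/p}$ and iterate to obtain
\[
\mu_m^{-1/p}\|f_m\|_{p,\nu}\le x_m:=\|f_0\|_{p,\nu}+\sum_{j<m}(E_j/c_j)^{1/p}.
\]
Since $\|\nabla_cx\|_p^p=2\sum_jE_j$, this $x$ has the required properties.

Under (\ref{eq:rtype}) we exchange the roles of $S_m$ and $S_{m+1}$. The numbers $\zeta_m=\hat\mu_m^{-1/p}\|f_m\|_{p,\nu}$ then satisfy $\zeta_m-\zeta_{m+1}\le(E_m/\hat c_m)^{1/p}$. Put $z_m=\min_{k\le m}\zeta_k$. Then $z_0=\zeta_0$, $z_m\le\zeta_m$, and
\[
0\le z_m-z_{m+1}=\max(z_m-\zeta_{m+1},0)\le(E_m/\hat c_m)^{1/p}.\qedhere
\]
\end{proof}

The inequality of Theorem \ref{thm:P} follows from the lemma and
\[
\|x\|_{p,\mu}\le a_px_0+\|x-x_0\|_{p,\mu}\le a_px_0+H_p\|\nabla_cx\|_p .
\]
On $M$, the constant function forces $a\ge a_p$, and a maximizer for $H_p$ forces $\delta\ge H_p$.

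For Theorem \ref{thm:R}, sum by parts and apply H\"older's inequality to both sums:
\[
\hat a_p^{\,p}z_0=\sum_{m}\hat\mu_mz_m+\sum_{j<n}W_j(z_j-z_{j+1})
\le\hat a_p^{\,p-1}\big(\|z\|_{p,\hat\mu}+\widehat H_p\|\nabla_{\hat c}z\|_p\big).
\]
With the lemma, this proves the inequality. The constant function shows that $\hat a_p$ cannot be increased. Next choose $y\ne0$ with $y_0=0$ whose increments are extremal in the second application of H\"older's inequality, that is,
\[
\sum_m\hat\mu_my_m=\sum_{j<n}W_j(y_{j+1}-y_j)=\hat a_p^{\,p-1}\widehat H_p\|\nabla_{\hat c}y\|_p .
\]
Then $\|1-ty\|_{p,\hat\mu}=\hat a_p-t\widehat H_p\|\nabla_{\hat c}y\|_p+o(t)$ as $t\downarrow0$. Hence the functions $1-ty$ exclude every constant smaller than $\widehat H_p$.

For Corollary \ref{cor:Bern}, let $\|f\|_{p,\nu}=1$. Since $\|x\|_{p,\mu}\ge1$, the function $x/\|x\|_{p,\mu}$ is admissible for $A_p(\epsilon)$, and $x_0^p\ge A_p(\epsilon)$. Adding a suitable nonnegative constant to $z$ makes it admissible for $B_p(\epsilon)$, so $z_0^p\le B_p(\epsilon)$. If $\epsilon H_p<1$, Theorem \ref{thm:P} on $M$ gives $A_p(\epsilon)>0$. Otherwise a normalized maximizer for $H_p$ is admissible, and $A_p(\epsilon)=0$. \qed

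\subsection{Proof of Theorem \ref{thm:PW}(a)}
From now on $p=2$.

\begin{lemma}\label{lem:pos}
If $0\le\omega<\Lambda$, then $\phi_m>0$ for all $m$. If $\omega=\Lambda$, then $\phi_0=0$.
\end{lemma}

\begin{proof}
Suppose that some $\phi_j\le0$, and take the largest such $j$. Let $x_m=\phi_m$ for $m>j$, and $x_m=0$ otherwise. Then $x\ne0$, $x_0=0$, and $(L_cx)_m\le\omega x_m$ for $m>j$. Hence $\E(x,x)\le\omega\|x\|^2$, and so $\omega\ge\Lambda$.

A maximizer $x$ for $H_2$ satisfies $x_0=0$ and $(L_cx)_m=\Lambda x_m$ for $m\ge1$. These equations determine $x$ from $x_n$, so $x$ is a nonzero multiple of $\phi^\Lambda$.
\end{proof}

In the rest of this subsection we use only that $\omega\ge0$ and that $\phi$ is positive. By (\ref{eq:phi}), the ratios $r_k=\phi_{k+1}/\phi_k$ are then at least $1$. Let $\rho_k=\mu_k\phi_k^2$, and let $\chi_m$ be the indicator function of $S_m\cup\dots\cup S_n$. The next lemma is a ground state substitution in which the boundary term is retained.

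\begin{lemma}\label{lem:flux}
Let $1\le m\le n$, and let $f$ be in the form domain. Then so is $\chi_mf$, and
\begin{equation}\label{eq:flux}
\re\E(f,\chi_mf)-\omega\|\chi_mf\|^2\ge\frac{c_{m-1}\phi_{m-1}\phi_m}{2}\left(\frac{\|f_m\|^2}{\rho_m}-\frac{\|f_{m-1}\|^2}{\rho_{m-1}}\right).
\end{equation}
\end{lemma}

\begin{proof}
As $\cS$ is layered, $\chi_m$ jumps only along edges from $v\in S_{m-1}$ to $u\in S_m$. Using $|f(u)|^2\le2|f(u)-f(v)|^2+2|f(v)|^2$ on these edges, we find
\[
\E(\chi_mf,\chi_mf)\le3\E(f,f)+2D_{m-1}\|f\|^2 .
\]
Thus multiplication by $\chi_m$ is bounded in the form norm. It preserves finite supports, so it preserves both possible form domains. The same estimates show that all sums below converge absolutely.

Discarding the edges inside the layers gives
\[
\re\E(f,\chi_mf)\ge J+\sum_{k=m}^{n-1}E_k,\qquad
J=\re\sum_{v\in S_{m-1}}\sum_{u\in S_m}(f(u)-f(v))\overline{f(u)}\,w(u,v).
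\]
For $v\in S_k$ and $u\in S_{k+1}$ we use $2|f(u)f(v)|\le r_k^{-1}|f(u)|^2+r_k|f(v)|^2$. Since $r_k\ge1$, the resulting coefficients have the signs needed to apply (\ref{eq:type}), and we obtain
\begin{align*}
E_k&\ge K_k\Big(1-\frac1{r_k}\Big)\|f_{k+1}\|^2-D_k(r_k-1)\|f_k\|^2,\\
J&\ge K_{m-1}\Big(1-\frac1{2r_{m-1}}\Big)\|f_m\|^2-\frac{D_{m-1}r_{m-1}}2\|f_{m-1}\|^2 .
\end{align*}
For $1\le k\le n$, the equation $(L_c\phi)_k=\omega\phi_k$ reads
\[
K_{k-1}\Big(1-\frac1{r_{k-1}}\Big)-D_k(r_k-1)=\omega,
\]
where the second term is absent for $k=n$. Summation therefore yields
\[
\re\E(f,\chi_mf)\ge\omega\sum_{k\ge m}\|f_k\|^2+\frac{K_{m-1}}{2r_{m-1}}\|f_m\|^2-\frac{D_{m-1}r_{m-1}}2\|f_{m-1}\|^2 .
\]
This is (\ref{eq:flux}), because $c_{m-1}=\mu_mK_{m-1}=\mu_{m-1}D_{m-1}$.
\end{proof}

For an eigenfunction with eigenvalue at most $\omega$, the left side of (\ref{eq:flux}) is nonpositive. For a general Paley-Wiener function we have no control of its sign, so we pass to operator norms.

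Assume that $\mathcal H=PW_\omega(L_w)$ is not $\{0\}$, and let $P$ be the orthogonal projection onto $\mathcal H$. Define $T_m:\mathcal H\to\mathcal H$ by $T_mf=P(\chi_mf)$, with $T_0=I$ and $T_{n+1}=0$. These operators are positive, and $\langle T_mf,f\rangle=\sum_{k\ge m}\|f_k\|^2$. Put
\[
\tau_m=\|T_m\|,\qquad\sigma_m=\frac{\tau_m-\tau_{m+1}}{\rho_m}.
\]
We claim that
\begin{equation}\label{eq:mono}
\sigma_0\ge\sigma_1\ge\dots\ge\sigma_n .
\end{equation}

Fix $1\le m\le n$. Since $\tau_m$ belongs to the spectrum of $T_m$, we can let $f$ run through a sequence of unit vectors in $\mathcal H$ with $\|T_mf-\tau_mf\|\to0$. The operator $\omega-L_w$ maps $\mathcal H$ into itself, and is bounded and positive there. Hence the left side of (\ref{eq:flux}) equals
\begin{align*}
-\re\langle(\omega-L_w)f,\chi_mf\rangle&=-\re\langle(\omega-L_w)f,T_mf\rangle\\
&=-\tau_m\langle(\omega-L_w)f,f\rangle+o(1)\le o(1).
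\end{align*}
On the right side of (\ref{eq:flux}) we have
\begin{align*}
\|f_m\|^2&=\langle T_mf,f\rangle-\langle T_{m+1}f,f\rangle\ge\tau_m-\tau_{m+1}+o(1),\\
\|f_{m-1}\|^2&=\langle T_{m-1}f,f\rangle-\langle T_mf,f\rangle\le\tau_{m-1}-\tau_m+o(1).
\end{align*}
In the limit we get $0\ge\sigma_m-\sigma_{m-1}$, which proves (\ref{eq:mono}).

Now $\tau_m=\sum_{k\ge m}\rho_k\sigma_k$ and $\tau_0=1$. By (\ref{eq:mono}), the $\rho$-weighted mean of $\sigma$ over $k\ge m$ is at most its mean over all $k$. In other words,
\[
\frac{\tau_m}{\sum_{k\ge m}\rho_k}\le\frac1{\sum_{k\ge0}\rho_k}.
\]
This is (\ref{eq:tail}). The case $m=1$ is the lower frame bound. \qed

\subsection{Proof of Theorem \ref{thm:PW}(b) and (c)}
If $N=0$, then $B^*(\omega)=1$ and (b) is trivial. Otherwise we read the layers backwards. Put
\[
S_0'=V(G)\setminus(S_0\cup\dots\cup S_{N-1}),\qquad S_j'=S_{N-j}\quad(1\le j\le N).
\]
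Since $\widehat\cS$ is layered, this partition is layered, and only the vertices of $S_N\subset S_0'$ can have neighbors outside $S_0'$. So it has type $(D',K')$, with $D_j'=\widehat D_{N-j-1}$ and $K_j'=\widehat K_{N-j-1}$. Its model has weights
\[
\mu_j'=\hat\mu_{N-j}/\hat\mu_N,\qquad c_j'=\hat c_{N-j-1}/\hat\mu_N .
\]
By (\ref{eq:psi}), the corresponding solution of (\ref{eq:phi}) is $\phi_j'=\psi_{N-j}$, which is positive. Thus (\ref{eq:tail}) holds for the new partition, and its case $m=N$ is (b).

For equality in (a), take two copies of $M$ and let $S_m$ consist of the two vertices labeled $m$. Join the two vertices of $S_0$ by an edge of weight $\beta\ge0$, where
\[
2\beta\phi_0=\omega\sum_{k\ge0}\mu_k\phi_k .
\]
Let $f=\phi$ on one copy and $f=-\phi$ on the other. By (\ref{eq:phi}) we have $c_0(\phi_0-\phi_1)+2\beta\phi_0=\omega\phi_0$, so $L_wf=\omega f$ everywhere. This $f$ gives equality in (\ref{eq:tail}) for all $m$.

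For $\omega\ge\Lambda$, merge the two vertices labeled $0$ into one vertex of weight $2$ instead. By Lemma \ref{lem:pos}, the function $\pm\phi^\Lambda$ is well defined and vanishes on $S_0$. It is an eigenfunction with eigenvalue $\Lambda$, since the contributions of the two copies cancel at the merged vertex.

For equality in (b), take two copies of $\widehat M$. For each $m>N$ merge the two vertices labeled $m$, adding their weights and the weights of parallel edges. Join the two vertices labeled $N$ by an edge of weight $\beta$, where
\[
2\beta\psi_N=\omega\sum_{k\le N}\hat\mu_k\psi_k-\hat c_N\psi_N,\qquad\hat c_n:=0 .
\]
The right side is clearly nonnegative if $N=n$, and it equals $-\hat c_N\psi_{N+1}\ge0$ if $N<n$. Let $f=\pm\psi_m$ at the two vertices labeled $m\le N$, and $f=0$ elsewhere. The equation $L_wf=\omega f$ holds for $m<N$ by (\ref{eq:psi}), for $m=N$ by the choice of $\beta$, and for $m>N$ by cancellation. Finally, $\|f_0\|^2=B^*(\omega)\|f\|^2$. \qed

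\medskip

If the vertex weights are rational, these examples can be realized with $\nu\equiv1$. Multiply $\nu$ and $w$ by a common denominator. Then replace each vertex $v$ by $\nu(v)$ vertices of weight one, and each edge by a complete bipartite graph with weights $w(u,v)/(\nu(u)\nu(v))$.

\subsection{Proof of Theorem \ref{thm:general}}
We show that edges which do not enter (\ref{eq:type}) can turn any positive profile of small energy into an approximate eigenfunction. The construction uses many rescaled copies of the profile, and joins vertices carrying equal values by heavy edges.

\begin{lemma}\label{lem:glue}
Let $X$ be a finite weighted graph with vertex set $I$ and weights $\mu,c$, and let $\Gamma$ be a connected graph on the same set $I$. Let $x>0$ satisfy $\|x\|=1$ and $\theta:=\E(x,x)<\omega$ on $X$, and let $\eta>0$. There is a finite weighted graph $G$, with vertex set $I\times Q$, that has the following properties.

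{\rm(i)} $G$ consists of copies $I\times\{j\}$ of $X$, in each of which $\mu$ and $c$ are multiplied by a common factor, and of additional edges. These join $(i,j)$ to $(i',j')$ only if $i$ and $i'$ are adjacent in $\Gamma$.

{\rm(ii)} Some unit vector $f\in PW_\omega(L_w)$ satisfies $\big|\,\|f|_{\{i\}\times Q}\|-\mu_i^{1/2}x_i\big|<\eta$ for all $i\in I$.
\end{lemma}

\begin{proof}
Let $d=|I|$ and $Q=\{1,\dots,R\}^I$, and let $e_i$ be the unit vectors of $\mathbb{Z}^I$. For $j\in\mathbb{Z}^I$ put $s_j=\prod_ix_i^{j_i}$. Multiply the weights of the copy $I\times\{j\}$ by $s_j^{-2}$, and let $L^0$ be the Laplacian of the disjoint union of the copies. Define
\[
F(i,j)=s_jx_i=s_{j+e_i}.
\]
Then $\|F|_{\{i\}\times Q}\|^2=R^d\mu_ix_i^2$ and $\|F\|^2=R^d$. Put $y=(L_c-\theta)x$ and $g=(L^0-\theta)F$. We have $g(i,j)=s_jy_i$, and $\sum_i\mu_ix_iy_i=0$ by the definition of $\theta$.

For $k\in\{2,\dots,R\}^I$ let $C_k=\{(i,k-e_i):i\in I\}$. These are disjoint subsets of $I\times Q$. On $C_k$ the function $F$ has the constant value $s_k$, and
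\begin{equation}\label{eq:balance}
\sum_{v\in C_k}g(v)\nu(v)=\sum_i\frac{\mu_iy_i}{s_{k-e_i}}=\frac1{s_k}\sum_i\mu_ix_iy_i=0 .
\end{equation}
Place a copy of $\Gamma$ with unit edge weights on each $C_k$, and let $L^1$ be the Laplacian of these edges in $\ell^2_\nu(I\times Q)$. Its kernel consists of the functions that are constant on each $C_k$. In particular $L^1F=0$.

Write $g=g'+g''$, where $g'$ is the part of $g$ supported on $\bigcup_kC_k$. By (\ref{eq:balance}), $g'$ is orthogonal to $\ker L^1$, so $g'=L^1h$ for some $h$. For each $i$, exactly $R^d-(R-1)^d$ vertices $(i,j)$ lie outside $\bigcup_kC_k$, and each contributes $\mu_iy_i^2$ to $\|g''\|^2$. Thus $\|g''\|^2\le dR^{d-1}\|y\|^2$.

Let $G$ be the graph in which the additional edges have weight $t$, so that $L_w=L^0+tL^1$. For $F_t=F-h/t$ we obtain
\[
(L_w-\theta)F_t=g''-t^{-1}(L^0-\theta)h .
\]
If $P_t$ is the projection onto $PW_\omega(L_w)$, the spectral theorem gives $\|F_t-P_tF_t\|\le\|(L_w-\theta)F_t\|/(\omega-\theta)$. Consequently,
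\[
\limsup_{t\to\infty}\frac{\|F-P_tF_t\|}{\|F\|}\le\sqrt{\frac dR}\,\frac{\|y\|}{\omega-\theta}.
\]
Choose first $R$ and then $t$ large, and take $f=P_tF_t/\|P_tF_t\|$.
\end{proof}

By Corollary \ref{cor:Bern}, it remains to construct examples. For (a), take a minimizer for $A_2(\sqrt{2\omega})$. Passing to absolute values, we may assume that it is nonnegative. Add a small positive constant and normalize. This gives $x>0$ with $\|x\|=1$, $\E(x,x)<\omega$, and $x_0^2$ as close to $A_2(\sqrt{2\omega})$ as we wish.

Apply the lemma to $X=M$, with $i$ and $i'$ adjacent in $\Gamma$ when $|i-i'|\ge2$. For $n\ge3$ this graph is connected, because $0$ is adjacent to $2,\dots,n$ and $1$ is adjacent to $3$. The additional edges do not enter (\ref{eq:type}), so the sets $S_m=\{m\}\times Q$ form a partition of type $(D,K)$. Property (ii) with $i=0$ proves (a).

For (b), treat a maximizer for $B_2(\sqrt{2\omega})$ in the same way. Let $X$ be $\widehat M$ together with an isolated vertex $*$ of small weight. Give the function the value $1$ at $*$, and normalize again. Take for $\Gamma$ the star with center $*$. Every additional edge has an endpoint outside the sets $S_m=\{m\}\times Q$, $0\le m\le n$, so (\ref{eq:rtype}) holds. Again (ii) completes the proof. \qed

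\section{Size of the constants and spectral properties}

Let $x_0=0$ and $p>1$. H\"older's inequality gives
\[
|x_m|\le2^{-1/p}\Big(\sum_{j<m}c_j^{-q/p}\Big)^{1/q}\|\nabla_cx\|_p,
\]
so $H_p\le2^{-1/p}\delta_p$. For $p=1$ we have $\|x\|_{1,\mu}\le\sum_j|x_{j+1}-x_j|\sum_{m>j}\mu_m$, with equality for a function with a single jump. Hence $H_1=\delta_1/2$.

For $p>1$, Muckenhoupt's criterion for the weighted Hardy inequality \cite{Mu} determines $H_p$ up to a factor of at most two:
\begin{gather*}
\mathcal M_p\le2^{1/p}H_p\le p^{1/p}q^{1/q}\mathcal M_p,\\
\mathcal M_p=\max_{1\le k\le n}\Big(\sum_{m\ge k}\mu_m\Big)^{1/p}\Big(\sum_{j<k}c_j^{-q/p}\Big)^{1/q}.
\end{gather*}

\begin{example}
Let $D_m=1$ and $K_m=2$, so that $\mu_m=c_m=2^{-m}$. For $p>1$,
\[
\delta_p^p\ge\sum_{m=1}^n\frac{\mu_m}{c_{m-1}}=\frac n2,\qquad\mathcal M_p\le(1-2^{-q/p})^{-1/q}.
\]
Thus $H_p$ stays bounded as $n\to\infty$, while $\delta_p$ does not. The sampling condition $2\omega\delta_2^2<1$ of \cite{FP} forces $\omega<1/n$, whereas $\Lambda\ge1/8$ for every $n$.
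\end{example}

Let $G$ be finite, with eigenvalues $\lambda_0\le\lambda_1\le\cdots$, and let $S_0\ne V(G)$. For $\omega<\Lambda$, restriction to $S_0$ is injective on $PW_\omega(L_w)$. The dimension count of \cite[Section 3]{FP} therefore gives $\lambda_{|S_0|}\ge\Lambda$. For an unweighted star with at least two leaves, sampled at its center, we get the exact value $\Lambda=1=\lambda_1$ in place of the bound $1/2$ in \cite{FP}.

The frame bounds of Theorem \ref{thm:PW} admit simple estimates.

\begin{corollary}\label{cor:simple}
Let $\kappa=\sum_{m<n}\hat c_m^{-1}\sum_{k\le m}\hat\mu_k$. Then
\[
A^*(\omega)\ge\frac{(1-\omega\delta_2^2)^2}{a_2^2}\quad\text{if }\omega\delta_2^2<1,\qquad
B^*(\omega)\le\frac1{\hat a_2^2(1-\omega\kappa)^2}\quad\text{if }\omega\kappa<1 .
\]
\end{corollary}

\begin{proof}
If $\omega\delta_2^2<1$, then $\omega<\Lambda$, and so $0<\phi_m\le1$. Summing (\ref{eq:phi}) gives
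\[
1-\phi_0\le\omega\sum_{m=1}^nc_{m-1}^{-1}\sum_{k\ge m}\mu_k=\omega\delta_2^2,
\]
and the first estimate follows. If $\psi_0,\dots,\psi_m$ are positive and $m<n$, then they are at most $1$, and (\ref{eq:psi}) gives $\psi_{m+1}\ge1-\omega\kappa$. By induction, $N=n$ and $\psi_m\ge1-\omega\kappa$ for all $m$.
\end{proof}

The lower bound for arbitrary partitions comes from the same recurrence, at a higher frequency.

\begin{lemma}\label{lem:shift}
Let $0<\omega<\Lambda$. There is $\lambda\in(\omega,\Lambda)$ with $\E(\phi^\lambda,\phi^\lambda)=\omega\|\phi^\lambda\|^2$, and
\[
A_2(\sqrt{2\omega})=A^*(\lambda)<A^*(\omega).
\]
\end{lemma}

\begin{proof}
By (\ref{eq:phi}),
\[
\E(\phi^\lambda,\phi^\lambda)=\lambda\|\phi^\lambda\|^2-\lambda\phi_0^\lambda\sum_{k\ge0}\mu_k\phi_k^\lambda .
\]
The Rayleigh quotient of $\phi^\lambda$ is therefore less than $\omega$ at $\lambda=\omega$, and equals $\Lambda$ at $\lambda=\Lambda$. So $\lambda$ exists by continuity.

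We now add a potential, as in \cite{BLS}. With $t=\lambda\sum_k\mu_k\phi^\lambda_k/\phi^\lambda_0>0$, the function $\phi^\lambda$ is a positive eigenfunction of $L_c+t{\bf 1}_{\{0\}}$ with eigenvalue $\lambda$. By the Perron-Frobenius theorem this is the lowest eigenvalue. Hence every unit vector satisfies $t|x_0|^2\ge\lambda-\E(x,x)$, with equality for $\phi^\lambda/\|\phi^\lambda\|$. This shows that $A_2(\sqrt{2\omega})=(\lambda-\omega)/t=A^*(\lambda)$. Taking $x=\phi^\omega/\|\phi^\omega\|$ gives $tA^*(\omega)>\lambda-\omega$.
\end{proof}

For small $\omega$ the two bounds approach $a_2^{-2}$ at different rates. The function $(1-s,1,\dots,1)$ with $s=(\omega(a_2^2-1)/c_0)^{1/2}$ has Rayleigh quotient at most $\omega$. It shows that $A_2(\sqrt{2\omega})\le a_2^{-2}-C\sqrt\omega$ for some $C>0$ and all small $\omega$. In contrast, $A^*(\omega)\ge a_2^{-2}-O(\omega)$.

\section{Reconstruction by the frame algorithm}

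Let $\cS$ and $\widehat\cS$ be layered, with the same set $S_0$, and let $\omega<\Lambda$. Write $A=A^*(\omega)$ and $B=B^*(\omega)$, and let $P$ be the projection onto $PW_\omega(L_w)$. The frame algorithm, used in this context in \cite[Section 4]{FP}, is the iteration
\[
g_0=0,\qquad g_{j+1}=g_j+\frac2{A+B}P\big({\bf 1}_{S_0}(f-g_j)\big).
\]
It uses only the values of $f$ on $S_0$.

\begin{corollary}
For all $f\in PW_\omega(L_w)$ we have $\|f-g_j\|\le\gamma^j\|f\|$, where $\gamma=(B-A)/(B+A)$. If $a_2=\hat a_2$, then $\gamma=O(\omega)$ as $\omega\to0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:PW}, the self-adjoint operator $P{\bf 1}_{S_0}$ on $PW_\omega(L_w)$ has its spectrum in $[A,B]$. Each step multiplies the error by $I-\frac2{A+B}P{\bf 1}_{S_0}$, which has norm at most $\gamma$. The last claim follows from Corollary \ref{cor:simple}.
\end{proof}

In the same situation, the bounds of \cite{FP} give a convergence factor of order $\sqrt\omega$.

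\section{Irregular sampling on the integers and on the line}

Let $G=\mathbb{Z}$, with $\nu\equiv1$ and unit edges between consecutive integers. For $\omega=2-2\cos\xi$ with $0<\xi<\pi$, the space $PW_\omega(L_w)$ consists of the sequences whose Fourier transform $\sum_mf(m)e^{-imt}$ vanishes for almost all $t$ with $\xi<|t|\le\pi$.

\begin{corollary}\label{cor:Z}
Let $k\ge2$ be an integer, and let $S\subset\mathbb{Z}$ be unbounded in both directions, with consecutive elements at most $k$ apart. If $0<\xi<\pi/k$, then every $f\in PW_\omega(L_w)$ satisfies
\[
\sum_{m\in S}|f(m)|^2\ge\frac{1+\cos k\xi}{k+\sin k\xi\,\cot\xi}\,\|f\|^2 .
\]
\end{corollary}

\begin{proof}
Partition $\mathbb{Z}$ by the distance from $S$, with $n=\lfloor k/2\rfloor$. We may take $D_0=2$ and $D_m=1$ for $m\ge1$. We may also take $K_m=1$, except that $K_{n-1}=2$ for even $k$, since a point of $S_n$ is then the midpoint of a gap. Thus $\mu_m=2$ for $m\ge1$, except that $\mu_n=1$ for even $k$.

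In both cases $\phi_m$ is proportional to $\cos((k/2-m)\xi)$. By Lemma \ref{lem:pos}, $\Lambda$ is the first zero of $\omega\mapsto\phi_0^\omega$, so $\Lambda=2-2\cos(\pi/k)>\omega$. Finally,
\[
\sum_{m=0}^n\mu_m\cos^2((k/2-m)\xi)=\sum_{j=0}^{k-1}\cos^2((k/2-j)\xi)=\frac{k+\sin k\xi\,\cot\xi}2,
\]
and Theorem \ref{thm:PW}(a) applies.
\end{proof}

By Shannon's theorem, $k\mathbb{Z}$ is not a sampling set when $\xi>\pi/k$. So the graph-theoretic estimate reaches the Nyquist rate, and the oversampling factor of about $\pi/2$ in \cite[Section 5]{FP} disappears.

Suppose instead that $k=2n+1$ and that all gaps are at least $k$. Then we may take $\widehat K_0=2$ and all other $\widehat K_m,\widehat D_m$ equal to $1$. We find $\psi_m=\cos m\xi$, and for $0<\xi<\pi/k$,
\[
B^*(\omega)=\frac2{k+\sin k\xi/\sin\xi}.
\]
This is a large sieve bound of the kind proved by Donoho and Logan \cite{DL}. For $S=k\mathbb{Z}$ both of our bounds are $k^{-1}(1+O(k^2\xi^2))$. The exact value is $k^{-1}$, and \cite{FP} obtains $k^{-1}(1+O(k\xi))$.

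Letting the mesh tend to zero gives a result on the real line.

\begin{corollary}\label{cor:line}
Let $(t_j)_{j\in\mathbb{Z}}$ be increasing and unbounded in both directions, with $t_{j+1}-t_j\le h$, and let $0<\Omega h<\pi$. If $f\in L^2(\mathbb{R})$ is continuous and its Fourier transform $\int f(t)e^{-it\xi}\,dt$ is supported in $[-\Omega,\Omega]$, then
\[
h\sum_j|f(t_j)|^2\ge\frac{1+\cos\Omega h}{1+\frac{\sin\Omega h}{\Omega h}}\,\|f\|_{L^2}^2\ge\cos^2\Big(\frac{\Omega h}2\Big)\|f\|_{L^2}^2 .
\]
\end{corollary}

\begin{proof}
Keep only the first and the last point in each interval $I_l=[lh,(l+1)h)$. The gaps remain at most $h$, and the sum does not increase.

For $k\ge2$, the sequence $g(m)=f(mh/k)$ has bandwidth $\xi=\Omega h/k$, and $\|g\|^2=(k/h)\|f\|_{L^2}^2$ by Shannon's theorem. The integers $m_j=\lfloor kt_j/h\rfloor$ have gaps at most $k$. Hence Corollary \ref{cor:Z} gives
\[
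h\sum_j|f(m_jh/k)|^2\ge\frac{k(1+\cos\Omega h)}{k+\sin\Omega h\,\cot(\Omega h/k)}\,\|f\|_{L^2}^2 .
\]
As $k\to\infty$, the point $m_jh/k$ tends to $t_j$ and stays in the same interval $I_l$. Since $f,f'\in L^2(\mathbb{R})$, we have $\sum_l\sup_{I_l}|f|^2<\infty$. Dominated convergence completes the proof.
\end{proof}

Put $s=\Omega h/\pi$. Gr\"ochenig's theorem \cite{Gr} gives the constant $(1-s)^2$ in this inequality. Gagnaire \cite[Section 3]{Ga} recently improved it to
\[
\mathcal W^-(s)=\left(\sqrt{1-\Big(1-\frac{\pi^2}{12}\Big)s^2}-\frac{\pi s}{2\sqrt3}\right)^2\le\frac{12}{\pi^2}(1-s)^2 .
\]
The constant in Corollary \ref{cor:line} is larger for every $0<s<1$. Indeed, by concavity,
\begin{align*}
\cos\frac{\pi s}2&\ge\min\big\{1-(2-\sqrt2)s,\ \sqrt2\,(1-s)\big\}\\
&>\min\Big\{1-\frac{\pi s}{2\sqrt3},\ \frac{2\sqrt3}\pi(1-s)\Big\}\ge\sqrt{\mathcal W^-(s)} .
\end{align*}
As $s\to0$, our constant differs from $1$ by $O(s^2)$, and the earlier ones by a term of order $s$. The estimates of \cite{Gr,Ga} also hold with the adaptive weights $(t_{j+1}-t_{j-1})/2$ in place of $h$, and our comparison concerns only the unweighted sum. We do not claim that Corollaries \ref{cor:Z} and \ref{cor:line} give the best constants for $\mathbb{Z}$ or $\mathbb{R}$ themselves.

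\end{document}
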